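\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\Large\bf A short proof of the zero heat conductivity limit to a contact
discontinuity for the Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Vasseur and Wang showed that well prepared solutions of
the one-dimensional Navier-Stokes-Fourier system stay within $O(\sqrt\kappa)$, in
relative entropy, of a contact discontinuity of any strength. Here $\kappa$ is the
heat conductivity, and the viscosity is arbitrary. We give a short proof that
works with the sharp discontinuity and its translates. The relative entropy to a
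translate can grow only through the entropy conducted across its jump, and this
flux is small on average over the translates. No smooth cut-off and no Gronwall
lemma are needed. Apart from one degenerate class of pressure laws, the proof also
removes the $L^\infty$ assumption on the data and gives
$\cE(t)\le C(\cE(0)+\sqrt{\kappa t})$ for the relative entropy $\cE$, with $C$
independent of time.

\section{Introduction}

In Lagrangian mass coordinates $x\in\R$, a viscous heat-conducting gas obeys the
Navier-Stokes-Fourier system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\tau_t-v_x=0,\\
&v_t+p_x=\nu\Big(\frac{v_x}{\tau}\Big)_x,\\
&E_t+(pv)_x=\kappa\Big(\frac{\vt_x}{\tau}\Big)_x+\nu\Big(\frac{vv_x}{\tau}\Big)_x .
\end{aligned}
\right.
\end{equation}
The unknowns are the specific volume $\tau>0$, the velocity $v$ and the
temperature $\vt>0$. The pressure $p$ and the internal energy $e$ are functions of
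$(\tau,\vt)$, and $E=e+v^2/2$. The viscosity $\nu\ge0$ and the heat conductivity
$\kappa>0$ are constants. We write $U=(\tau,v,E)$.

Fix two states $U_L,U_R$ with a common velocity $\bar v$ and a common pressure
$\bar p$. The contact discontinuity
\begin{equation}\label{CD}
\bar U(x)=\begin{cases}U_L,&x<0,\\ U_R,&x>0,\end{cases}
\end{equation}
is a stationary solution of the Euler system, which is \eqref{NS} with
$\kappa=\nu=0$. Its temperature is denoted by $\bar\vt(x)$.

Relative entropy estimates go back to Dafermos \cite{Da} and DiPerna \cite{Di}.
Leger \cite{L} and Leger and Vasseur \cite{LV} proved such estimates for
discontinuities up to a time-dependent shift, and Choi and Vasseur \cite{CV} used
them for the inviscid limit to scalar shocks. Serre and Vasseur \cite{SV} found
that, for the Euler system, the relative entropy to \eqref{CD} weighted by
$\bar\vt$ does not increase, with no shift. Building on this, Vasseur and Wang
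\cite{VW} proved that solutions of \eqref{NS} converge to \eqref{CD} as
$\kappa\to0$. Their approach has since been carried over to three dimensions, for
planar contacts in \cite{KVW} and for general entropy waves in \cite{FLV}. All
three papers regularize the weight. For limits based on viscous contact profiles,
see for instance \cite{M,GHLW}.

The purpose of this note is to give a simpler proof of the theorem of \cite{VW}.
The proof there builds an auxiliary functional from a smooth symmetric cut-off,
computes its evolution, cancels the flux terms by the symmetry, applies Gronwall's
lemma and then selects the width of the cut-off. We keep the jump sharp and place
it at an arbitrary point $a$. The contraction of \cite{SV} then fails by a single
term, the entropy conducted through $a$; see \eqref{key}. We average this
inequality over $|a|<C_0\sqrt{\kappa T}$, and for large $C_0$ the error is
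absorbed directly.

The state equations are those of \cite{VW}, which follow Feireisl \cite{F}:
\begin{equation}\label{state}
p=p_e(\tau)+\vt\,p_\vt(\tau),\qquad
e=-\int^\tau p_e(y)\,dy+\int^\vt C_v(z)\,dz,
\end{equation}
where $C_v$ is smooth and
\begin{equation}\label{sign}
C_v>0,\qquad p_e,\ p_\vt\ge0,\qquad p_e',\ p_\vt'\le0 .
\end{equation}
The entropy $s=\int^\tau p_\vt(y)\,dy+\int^\vt C_v(z)z^{-1}dz$ satisfies the Gibbs
relation $\vt\,ds=dE-v\,dv+p\,d\tau$. For $i\in\{L,R\}$ let
\[
h_i(U)=-\vt_i\,s(U|U_i),\qquad s(U|U_i)=s(U)-s(U_i)-ds(U_i)\cdot(U-U_i).
\]
By the Gibbs relation, $\vt_i\,ds(U_i)=(\bar p,-\bar v,1)$ for both values of $i$.
Hence
\begin{align}
h_i&=E+\bar p\,\tau-\bar v\,v-\vt_i\,s+\text{const}\label{h1}\\
&=\frac{(v-\bar v)^2}{2}+\int_{\tau_i}^{\tau}\big(\bar p-p(y,\vt_i)\big)\,dy
+\int_{\vt_i}^{\vt}(z-\vt_i)\frac{C_v(z)}{z}\,dz .\label{h2}
\end{align}
Each term of \eqref{h2} is nonnegative by \eqref{sign}. The distance from a
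solution to $\bar U$ is measured by
\[
\cE(t)=-\int_\R\bar\vt\,s(U|\bar U)\,dx
=\int_{-\infty}^0h_L\,dx+\int_0^\infty h_R\,dx .
\]

We now specify the class of solutions. Set
\[
J=\kappa\frac{\vt_x}{\tau\vt},\qquad
F=\kappa\frac{\vt_x}{\tau}+(v-\bar v)\Big(\nu\frac{v_x}{\tau}-p+\bar p\Big).
\]
Smooth solutions satisfy $s_t=J_x+\tau J^2/\kappa+\nu v_x^2/(\tau\vt)$, and
therefore
\begin{equation}\label{second}
s_t\ge J_x+\frac{\tau J^2}{\kappa}.
\end{equation}
We call $U$ a \emph{weak solution} on $[0,T]$ if two conditions hold for each
$t\in[0,T]$. First, \eqref{NS} and \eqref{second}, integrated over $(0,t)$, hold in
$\mathcal D'(\R)$, all densities and fluxes being locally integrable. Second, no
relative entropy enters from infinity:
\begin{equation}\label{far}
\operatorname*{ess\,lim\,inf}_{x\to\pm\infty}\
\Big|\int_0^t(F-\bar\vt J)(x,t')\,dt'\Big|=0 .
\end{equation}
These properties are taken for granted in \cite[(2.6)--(2.8), (2.13)]{VW}, with the
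entropy equality in place of \eqref{second}.\footnote{Equation numbers of
\cite{VW} refer to the arXiv version. Formula (1.4) there puts the jump at
$x=\bar vt$. In mass coordinates it stays at $x=0$, as it does in the proof in
\cite{VW}.}

Finally, call $\bar U$ \emph{degenerate} if $p(\cdot,\vt_i)\equiv\bar p$ on
$[\tau_i,\infty)$ for exactly one $i\in\{L,R\}$. This can happen only if $p_e$ and
$p_\vt$ are both constant for large $\tau$, with $p_\vt>0$ there. Part (i) of the
following statement is the theorem of Vasseur and Wang.

\begin{theorem}\label{main}
Assume \eqref{state}, \eqref{sign}, and that for some $\gamma\ge2$
\begin{equation}\label{growth}
p_e(\tau)\sim\tau^{-\gamma}\quad\text{or}\quad p_\vt(\tau)\sim\tau^{-\gamma}
\qquad\text{as }\tau\to0+ .
\end{equation}
There are constants $C_0,C>0$, depending only on the state equations and on
$U_L,U_R$, with the following property. Let $\kappa>0$, $\nu\ge0$, $T>0$, and let
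$U$ be a weak solution with initial value $U_0$ and
$s(U|\bar U)\in L^1(0,T;L^1(\R))$. Then, with $\ell=C_0\sqrt{\kappa T}$,
\begin{equation}\label{est}
\sup_{0\le t\le T}\cE(t)\le4\,\cE(0)+4\int_{-\ell}^{\ell}(h_L+h_R)(U_0)\,dx+2\ell .
\end{equation}
In particular:
\begin{itemize}
\item[\rm(i)] Fix $T$, and consider a family of such solutions with
$\cE(0)=O(\sqrt\kappa)$. Suppose that the initial relative entropies
$s(U_0|U_L)$, $s(U_0|U_R)$ are bounded on a neighborhood $\Omega$ of $x=0$,
uniformly in the family. Then there is $\kappa_0>0$ such that
\[
\cE(t)=O(\sqrt\kappa)\qquad\text{for }0<\kappa\le\kappa_0,
\]
uniformly in $t\in[0,T]$ and $\nu\ge0$.
\item[\rm(ii)] If $\bar U$ is not degenerate, neither the bound on $\Omega$ nor the
restriction on $\kappa$ is needed, and
\[
\cE(t)\le C\big(\cE(0)+\sqrt{\kappa t}\,\big)\qquad\text{for all }t\in[0,T].
\]
\end{itemize}
\end{theorem}

\begin{remark}
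The bound on $\Omega$ in (i) is stated in the form in which it is used in
\cite[(2.12)]{VW}. The printed hypothesis \cite[(1.13)]{VW} mentions only
$s(U_0|\bar U)$. If $\bar U$ is not degenerate, the difference is immaterial, since
(ii) requires neither. If $\bar U$ is degenerate, a bound on $s(U_0|\bar U)$ does
not bound $\tau_0$ from above. In that case the proof in \cite{VW} and the present
one both need the hypothesis to be read as in (i), and we claim nothing beyond
\eqref{est} under the weaker reading.
\end{remark}

\begin{remark}
The constant obtained in \cite{VW} grows exponentially with $T$. The order
$\sqrt{\kappa t}$ in (ii) cannot be improved under the hypotheses of the theorem.
Take $p=\tau^{-2}$, $C_v=1$, $\tau\equiv1$, $v\equiv0$, and let $\vt$ solve
$\vt_t=\kappa\vt_{xx}$ with initial value $\bar\vt$, where $\vt_L\ne\vt_R$. This
solves \eqref{NS} for every $\nu$. Since $\vt$ is a function of $x/\sqrt{\kappa t}$,
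we have $\cE(t)=c\sqrt{\kappa t}$ with $c>0$.
\end{remark}

\begin{remark}
The weight $\bar\vt$ and the cancellation behind \eqref{key} are due to \cite{SV}.
From \cite{VW} we take the scale $\sqrt\kappa$, the use of the entropy production to
control the heat flux, and the control of $1/\tau$ by the relative entropy.
Averaging over a cutting point is a standard device. Here it amounts to a piecewise
linear weight, and the factor $\frac12$ in \eqref{avg} corresponds to
\cite[(2.10)]{VW}. The simplification comes from deriving the balance at a sharp
jump, where the other fluxes cancel identically, and from tying $\ell$ to $T$, which
makes Gronwall's lemma unnecessary.
\end{remark}

\section{Proof of Theorem 1.1}

We may assume $\cE(0)<\infty$. Put $\delta=\vt_R-\vt_L$ and
$\vt_*=\min\{\vt_L,\vt_R\}$.

By \eqref{growth} there are $c>0$ and $0<\tau_*<\min\{\tau_L,\tau_R\}$ such that
$p(y,\vt_i)-\bar p\ge cy^{-2}$ for $y\le\tau_*$. Then \eqref{h2} gives
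$h_i\ge c(1/\tau-1/\tau_*)$ for every state. So, for some constant $K$,
\begin{equation}\label{dens}
\frac1\tau\le K(1+h_i),\qquad i=L,R .
\end{equation}
Fix $C_0>0$ with $C_0^2\ge K\delta^2/(4\vt_*)$, and let $\ell=C_0\sqrt{\kappa T}$.

Consider the relative entropy to the contact discontinuity located at $x=a$,
\[
\cE_a(t)=\int_{-\infty}^ah_L\,dx+\int_a^\infty h_R\,dx .
\]
Since $h_L,h_R\ge0$, for $|a|\le\ell$ we have
\begin{equation}\label{comp}
\cE(t)\le\cE_a(t)+\cE_{-a}(t),\qquad
\cE_a(0)\le M:=\cE(0)+\int_{-\ell}^{\ell}(h_L+h_R)(U_0)\,dx .
\end{equation}

System \eqref{NS} gives $(E+\bar p\tau-\bar vv)_t=F_x$. Hence, by \eqref{h1} and
\eqref{second},
\begin{equation}\label{local}
\partial_th_i+\frac{\vt_*}{\kappa}\,\tau J^2\le(F-\vt_iJ)_x,\qquad i=L,R .
\end{equation}
Integrate \eqref{local} over $(0,t)$, and then over $x<a$ for $i=L$ and over $x>a$
for $i=R$. When the two results are added, the values of $F$ at $x=a$ cancel. Thus,
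for each $t\in[0,T]$ and almost every $a$,
\begin{equation}\label{key}
\cE_a(t)\le\cE_a(0)+\delta\int_0^tJ(a,t')\,dt'
-\frac{\vt_*}{\kappa}\int_0^t\!\!\int_\R\tau J^2\,dx\,dt' .
\end{equation}
This integration is valid for weak solutions. Indeed, if $f\le G'$ in
$\mathcal D'(\R)$ with $f,G\in L^1_{\rm loc}$, then $G-\int_0^xf$ is nondecreasing
outside a null set. So $\int_\alpha^\beta f\le G(\beta)-G(\alpha)$ for
$\alpha<\beta$ outside that set. The outer endpoints are sent to $\pm\infty$ along
sequences given by \eqref{far}, using monotone convergence.

Now average \eqref{key} over $a\in(-\ell,\ell)$. Use \eqref{comp}, then maximize the
quadratic polynomial in $J$, and finally use \eqref{dens} and the choice of $\ell$:
\begin{equation}\label{avg}
\begin{aligned}
\frac12\,\cE(t)
&\le M+\int_0^t\!\!\int_{-\ell}^{\ell}
\Big(\frac{\delta}{2\ell}\,J-\frac{\vt_*\tau}{\kappa}\,J^2\Big)\,dx\,dt'\\
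&\le M+\frac{\kappa\delta^2}{16\,\vt_*\ell^2}
\int_0^T\!\!\int_{-\ell}^{\ell}\frac{dx\,dt'}{\tau}
\ \le\ M+\frac1{4T}\int_0^T\big(2\ell+\cE(t')\big)\,dt' .
\end{aligned}
\end{equation}
The right side is independent of $t$, and it is finite because $\cE\in L^1(0,T)$.
So $S=\sup_{[0,T]}\cE$ is finite and satisfies $S/2\le M+\ell/2+S/4$. This gives
$S\le4M+2\ell$, which is \eqref{est}.

For (i), choose $\kappa_0$ so that $(-\ell,\ell)\subset\Omega$ when
$\kappa\le\kappa_0$. Every term on the right of \eqref{est} is then
$O(\sqrt\kappa)$. This proves the theorem of Vasseur and Wang.

\medskip
For the improvement (ii), we compare the integrands of \eqref{h2} for $i=L$ and
$i=R$ near $0$ and near $\infty$.
\begin{itemize}
\item The thermal integrands have ratio $(z-\vt_L)/(z-\vt_R)$, which has a finite
positive limit at both ends.
\item As $y\to0$, both $p(y,\vt_L)$ and $p(y,\vt_R)$ tend to infinity, and their
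ratio lies between $1$ and $\vt_L/\vt_R$.
\item As $y\to\infty$, the nondecreasing function $\bar p-p(y,\vt_i)$ either has a
finite positive limit or vanishes on $[\tau_i,\infty)$. Since $\bar U$ is not
degenerate, the same alternative holds for both $i$.
\end{itemize}
So outside a compact subset of $(0,\infty)$, corresponding integrands are bounded in
absolute value by constant multiples of each other. Each integral in \eqref{h2} is
the integral of the absolute value of its integrand between its two endpoints, and
the compact subset contributes a bounded amount. Hence
\[
h_L+h_R\le K'(1+h_i),\qquad i=L,R,
\]
for some constant $K'$. The integral in \eqref{est} is therefore at most
$K'(2\ell+\cE(0))$. Applying \eqref{est} with $T$ replaced by $t$ proves (ii).
\qed

\end{document}
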